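\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thmint}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\N{\mathbb N}\def\E{\mathbb E}
\def\be{\mathbf e}\def\bn{\mathbf n}\def\bm{\mathbf m}\def\one{\mathbf 1}
\def\sD{\mathsf D}\def\cC{\mathcal C}\def\cV{\mathcal V}\def\cD{\mathcal D}
\def\cX{\mathcal X}\def\cI{\mathcal I}\def\cP{\mathcal P}\def\cL{\mathcal L}
\def\La{\Lambda}\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\setcounter{tocdepth}{1}
\title[Failure of Varadhan's Decomposition]{Emergent Conserved Quantities and the
Failure of Varadhan's Decomposition for Gibbs Measures}
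\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we show that the nongradient theory of hydrodynamic limits does not
extend to general Gibbs measures. For any $d\geq3$ and any finite set of at least two
states, we construct a shift-invariant finite range Hamiltonian on $\Z^d$ such that
Varadhan's decomposition of closed $L^2$-forms fails for \emph{every} shift-invariant
Gibbs measure and \emph{every} irreducibly quantified interaction, including the
exclusion process. The obstruction is a square integrable conserved quantity which
uniform cohomology does not detect. For Gibbs measures, this answers a question of
Bannai, Kametani and Sasada in the negative. We also construct a reversible finite
range lattice gas with positive rates and a single conserved quantity, whose
occupation numbers are independent in equilibrium, but whose density fluctuations have
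no Ornstein--Uhlenbeck limit and whose macroscopic density does not follow the
diffusion equation given by Varadhan's variational formula.
\end{abstract}
\subjclass[2020]{Primary: 82C22, Secondary: 60K35, 82B20}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}

For reversible stochastic dynamics of finite range, the theory of hydrodynamic limits
proposes a simple picture \cite{Spo,KL}. The slow variables are the quantities
conserved by the microscopic rule. Their densities obey a diffusion equation whose
matrix is given by a variational formula, and their equilibrium fluctuations form an
Ornstein--Uhlenbeck process. For nongradient systems, the standard route to this
picture is the \emph{decomposition of closed $L^2$-forms} of Varadhan \cite{Var}.

For product measures, the decomposition was proved for individual models in
\cite{Var,Qua,FUY} and many later works. Bannai and Sasada \cite{BS2} proved it for
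general interactions under a spectral gap assumption. See \cite{Fun} for equilibrium
fluctuations, and \cite{FGW} for a quantitative approach which avoids the
decomposition. For Gibbs measures, Varadhan and Yau \cite{VY} proved the decomposition
and the hydrodynamic limit for the exclusion process under a mixing condition.

There have been reasons to hope that such assumptions are only technical. Gradient
models can be treated in the presence of phase transitions \cite{Rez}. More
strikingly, Bannai, Kametani and Sasada \cite{BKS} proved that closed \emph{local}
forms have a decomposition of Varadhan's type for purely geometric reasons, without any
measure. In \cite[\S1.3]{BKS}, they asked whether the $L^2$-decomposition holds in the
same generality, and noted that it is unknown whether closed local forms are a core of
the closed $L^2$-forms.

In this article, we show that for Gibbs measures the answer is negative in every
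dimension $d\geq3$, already for the exclusion process. The question in \cite{BKS}
leaves open which transition rates are admissible. Our result shows that one cannot
admit all reversible, strictly positive, local rates. We then show that the difficulty
is not confined to a method of proof: both the fluctuation theorem and the variational
formula for the hydrodynamic equation can be false.

\subsection{The Large Scale Interacting System}

We recall the terminology of \cite{BKS} for the Euclidean lattice. We write $|x|$ for
the supremum norm on $\Z^d$, $B(x,r)$ for the corresponding ball, and
$\be_1,\dots,\be_d$ for the standard basis. Let $S$ be a finite set of states. A
function on $S^{\Z^d}$ is \emph{local} if it depends on finitely many sites. We let
$\tau_xf(\eta)=f((\eta_{x+y})_y)$, and denote by $\Gamma_f$ the formal sum
$\sum_x\tau_xf$.

An \emph{interaction} is a map $\phi\colon S^2\to S^2$. For a directed nearest neighbor
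edge $e$, the \emph{transition} $\eta\to\eta^e$ applies $\phi$ to the states at the
ends of $e$. We require that every nontrivial transition be undone by the transition
along the opposite edge. A \emph{conserved quantity} is a function $\xi\colon S\to\R$
such that $\phi$ preserves $\xi(s_1)+\xi(s_2)$. The interaction is \emph{irreducibly
quantified} if, on every finite connected graph, any two configurations with the same
sums of conserved quantities are joined by a path of transitions. The basic example is
the exclusion process, where $S=\{0,1\}$ and $\phi(s_1,s_2)=(s_2,s_1)$. We let
$\nabla_ef(\eta)=f(\eta^e)-f(\eta)$ and $\partial f=(\nabla_ef)_e$.

By a \emph{Hamiltonian}, we mean a formal sum $H=\Gamma_h$ with $h$ local. Thus
Hamiltonians are shift-invariant, of finite range, and without hard constraints. Let
$\mu$ be a shift-invariant Gibbs measure for $H$. A family $\omega=(\omega_e)$ in
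$L^2(\mu)$ is a \emph{shift-invariant closed $L^2$-form} if
$\omega_{e+x}=\tau_x\omega_e$ and if, for almost every $\eta$, the sum of $\omega$ along
any closed path of transitions starting from $\eta$ is zero. These forms make up a
Hilbert space $\cC_\mu$, with squared norm $\sum_{e\ni0}\E_\mu[\omega_e^2]$. Let
$\cV_\mu\subset\cC_\mu$ be the closure of the space of forms
\begin{equation}\label{eq:V}
 \partial\Bigl(\Gamma_f+\sum_{j=1}^d\sum_{x\in\Z^d}x_j\,\xi^{(j)}(\eta_x)\Bigr),
\end{equation}
where $f$ is local and the $\xi^{(j)}$ are conserved quantities. \emph{Varadhan's
decomposition} is the assertion $\cC_\mu=\cV_\mu$.

\subsection{Main Theorems}

Our first result is the following.

\begin{thmint}\label{thm:1}
Let $d\geq3$, $2\leq|S|<\infty$ and $\lambda_0\geq0$. There exists a Hamiltonian $H$ on
$S^{\Z^d}$ with the following property. Let $\lambda\colon S\to[-\lambda_0,\lambda_0]$,
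let $\mu$ be any shift-invariant Gibbs measure for $H+\sum_x\lambda(\eta_x)$, and let
$\phi$ be any irreducibly quantified interaction. Then $\cC_\mu\neq\cV_\mu$.

More precisely, there exists $\psi\in\bigcap_{p<\infty}L^p(\mu)$ such that almost
surely, each transition changes only finitely many $\tau_x\psi$, and
\[
 \partial\Bigl(\sum_x\tau_x\psi\Bigr)=0,\qquad
 \partial\Bigl(\sum_xx_1\,\tau_x\psi\Bigr)\in\cC_\mu\setminus\cV_\mu.
\]
\end{thmint}

We call $\psi$ an \emph{emergent conserved quantity}. By the main theorem of
\cite{BKS}, every shift-invariant closed form with local components is of the form
\eqref{eq:V}. Hence closed local forms are not a core of $\cC_\mu$. The failure is not
confined to an exceptional density, and it is not caused by mixing different phases
(see Remark \ref{rem:robust}).

To state the dynamical results, we define a \emph{lattice gas with internal states} as
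follows. The set of states is $A\times\{0,\dots,\kappa\}$ for a finite set $A$, and the
second component $\eta_x$ is the number of particles at $x$. The transitions are all
the changes on an edge which preserve its number of particles. Here the interaction is
a symmetric relation rather than a map. It is irreducibly quantified, and the number of
particles is its only conserved quantity. We fix a nearest neighbor Hamiltonian on
$A^{\Z^d}$. For a Gibbs measure $\nu$ of this Hamiltonian and $0<\rho<1$, we let
\[
 \mu_{\nu,\rho}=\nu\otimes\mathrm{Bin}(\kappa,\rho)^{\otimes\Z^d},\qquad
 \chi=\kappa\rho(1-\rho).
\]
The rates are shift-invariant, local, strictly positive on every transition, and
reversible for all $\mu_{\nu,\rho}$. We denote the generator by $\cL$, and write the
Dirichlet form $\cD(f)=-\E[f\cL f]$ as a sum $\sum_x\cD_x(f)$ of translates of a local
form $\cD_0$. Varadhan's variational formula defines a matrix
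$D^{\mathrm{var}}(\nu,\rho)$ by
\begin{equation}\label{eq:var}
 v\cdot D^{\mathrm{var}}(\nu,\rho)v=\frac1\chi\inf_{f\text{ local}}
 \cD_0\Bigl(\sum_x(v\cdot x)\eta_x+\Gamma_f\Bigr).
\end{equation}
The equilibrium fluctuation field is
$Y_N(t,g)=N^{-d/2}\sum_xg(x/N)(\eta_x(N^2t)-\kappa\rho)$. At any fixed time, it
converges to white noise of variance $\chi$.

\begin{thmint}\label{thm:2}
For any $d\geq3$, there exists a lattice gas with internal states such that the
following holds for every shift-ergodic Gibbs measure $\nu$ and every
$\rho\in[1/4,3/4]$. There is no positive semidefinite matrix $D$ and no sequence
$N\to\infty$ along which
\begin{equation}\label{eq:OU}
 \E[Y_N(0,g)Y_N(t,g)]\longrightarrow\chi\int_{\R^d}g\,e^{t\nabla\cdot D\nabla}g\,du
\end{equation}
for all $g\in C_c^\infty(\R^d)$ and $t\geq0$.
\end{thmint}

Since $Y_N(t,g)$ has bounded fourth moments, this also rules out convergence in law to
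the Ornstein--Uhlenbeck process of any diffusion matrix.

Let $\overline D$ be the supremum of $D^{\mathrm{var}}_{11}(\nu,\rho)$ over
shift-ergodic $\nu$ and $\rho\in[1/4,3/4]$. The \emph{local equilibrium} on
$(\Z/N\Z)^d$ with profile $\rho_0$ is the product of the periodic Gibbs measure of the
internal states and $\bigotimes_x\mathrm{Bin}(\kappa,\rho_0(x/N))$.

\begin{thmint}\label{thm:3}
Given any $C_0\geq1$, the system of Theorem \ref{thm:2} may be chosen so that the
following also holds. There is a smooth profile $\rho_0\colon(\R/\Z)^d\to[1/4,3/4]$
such that, starting from local equilibrium, the empirical density of
$\eta(N^2t)/\kappa$ does not converge along any subsequence to a $[1/4,3/4]$-valued
weak solution of
\[
 \partial_t\rho=\nabla\cdot(D(\rho)\nabla\rho),\qquad\rho(0,\cdot)=\rho_0,
\]
for any bounded measurable matrix function $D$ with $0\leq D_{11}\leq C_0\overline D$.
\end{thmint}

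Thus \eqref{eq:var} gives the wrong equation in whichever ergodic state it is
evaluated.

We indicate the limits of these results. They say nothing against the case of product
measures considered in \cite{BS1,BS2}, and the case $d=2$ remains open. We do not know
whether the Gibbs measure in Theorem \ref{thm:1} can be taken to be unique. In
Theorems \ref{thm:2} and \ref{thm:3}, the set of states is large and the internal
states are in an ordered phase. Theorem \ref{thm:3} does not exclude a hydrodynamic
equation with a larger coefficient.

\subsection{Overview}

In \S\ref{sec:2}, we consider spins with $n$ values whose Boltzmann weight is a
trigonometric polynomial of degree less than $n$. Such spins obey exactly the
identities of a continuous rotation symmetry, and the rotation is realized by a local
flow on the configuration space. In \S\ref{sec:3}, we encode such spins in a lattice gas
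on $S^{\Z^d}$ and prove that its defects are sparse. In \S\ref{sec:4}, we remove the
defects and lift the spins to a real height function, whose slope is $\psi$. The flow
pairs to zero with $\cV_\mu$, but it raises the height. This proves Theorem
\ref{thm:1}. In \S\ref{sec:5}, we use a second spin system, for which the hidden
symmetry is spontaneously broken, and we let each step of the rotation push a particle.
The flow bounds the diffusivity from below, while an infrared bound gives an
incompatible bound from above.

Several ingredients come from earlier work. That discrete spins with bounded currents
can imitate continuous ones is familiar from loop models \cite{DMNS}. Discretized
rotator models with infinite range potentials, and dynamics rotating their Gibbs
states, were constructed in \cite{EKO,JK}. Flows appear as objects dual to
\eqref{eq:var} in \cite{Sha}. We use a Peierls argument, a form of Mermin's argument
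\cite{Mer}, and the Gaussian domination of \cite{FSS} in its version for truncated
spins \cite{SS} (see also \cite{QT}). The physical models for our examples are the
sliding density wave \cite{Fro} and the smectic liquid crystal \cite{MPP}.

\section{Discrete Spins with a Hidden Circle Symmetry}\label{sec:2}

In this section, we prepare three tools used in both constructions. Let
$T_n=n^{-1}\Z/\Z\subset\R/\Z$. For $\theta\in T_n^V$ and $y\in V$, let $R_y\theta$ be
obtained by adding $1/n$ to $\theta_y$. For $G\colon V\to\R$, we write
$\partial_G=\sum_yG_y\partial_y$, where $\partial_y=\partial/\partial\theta_y$.

\subsection{The Rotation Flow}

\begin{definition}
A trigonometric polynomial $P$ on $\R/\Z$ is \emph{$L$-regular} if it is positive, has
degree at most $L/2\pi$, and satisfies $|P^{(k)}|\leq L^kP$ for all $k\geq1$.
\end{definition}

\begin{proposition}\label{prop:flow}
Let $V$ be finite, and let $e^{-H}$ be a smooth function on $(\R/\Z)^V$ which is
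$L$-regular in each variable. Let $n\geq2L$, and give $T_n^V$ the probability measure
proportional to $e^{-H}$. Then there are functions $w_y$ with $|w_y-1|\leq L/n$ such
that for all $f\colon T_n^V\to\R$ and $G\colon V\to\R$,
\begin{align}
 \E[w_y\,(f\circ R_y-f)]&=n^{-1}\E[f\,\partial_yH],\label{eq:W1}\\
 \E[(\partial_GH)^2]&=\E[\partial_G^2H].\label{eq:W2}
\end{align}
The function $w_y$ is determined by the terms of $H$ which involve $\theta_y$.
\end{proposition}

\begin{proof}
Write $z/(1-e^{-z})=\sum_kb_kz^k$. Then $b_0=1$ and $|b_k|\leq2^{-k}$. Let $P$ be
$e^{-H}$ as a function of $\theta_y$, and let
\[
 P^\sharp=\sum_{k\geq0}b_kn^{-k}P^{(k)},\qquad w_y=P^\sharp(\theta_y)/P(\theta_y).
\]
Then $|w_y-1|\leq\sum_{k\geq1}(L/2n)^k\leq L/n$. On each Fourier mode of $P$, the
operator $n^{-1}d/dt$ is multiplication by some $z$ with $|z|\leq1/2$. Hence
$P^\sharp(t)-P^\sharp(t-1/n)=P'(t)/n$, and summation by parts over $T_n$ gives
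\eqref{eq:W1}. The derivative of a trigonometric polynomial of degree less than $n$
sums to zero over $T_n$. Therefore $\sum_\theta\partial_G^2e^{-H}=0$, which is
\eqref{eq:W2}.
\end{proof}

We apply Proposition \ref{prop:flow} to Gibbs measures by conditioning on all but
finitely many spins.

\subsection{Two Comparison Lemmas}

The following lemmas are standard.

\begin{lemma}\label{lem:pos}
Let $W_1,\dots,W_k$ be positive trigonometric polynomials with nonnegative Fourier
coefficients, and let $u_1,\dots,u_k$ be linear forms on $T_n^V$ with integer
coefficients. For the probability measure proportional to $\prod_iW_i(u_i(\theta))$ and
any $t_1,\dots,t_k\in\R$, we have
\[
 \E\Bigl[\prod_i\frac{W_i(u_i(\theta)+t_i)}{W_i(u_i(\theta))}\Bigr]\leq1.
\]
\end{lemma}

\begin{proof}
Expand $\sum_\theta\prod_iW_i(u_i(\theta)+t_i)$ in Fourier series. The sum of a
character of $T_n^V$ is nonnegative. Hence all terms are nonnegative when $t=0$, and a
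general $t$ only multiplies them by phases.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\mu$ be a shift-invariant Gibbs measure, and let $\mu_N$ be Gibbs measures of the
same Hamiltonian on growing cubes $\La_N$, with fixed or periodic boundary conditions.
Let $g$ be local. Let $A_N\subset\Z^d$ be such that $\inf_N|A_N|/|\La_N|>0$ and
$\tau_xg$ depends only on $\La_N$ for $x\in A_N$. If
$\E_{\mu_N}[\exp\sum_{x\in A_N}\tau_xg]\leq e^{b|A_N|}$ for all $N$, then
$\E_\mu[g]\leq b$.
\end{lemma}

\begin{proof}
The marginal of $\mu$ on $\La_N$ has density at most $e^{o(|\La_N|)}$ with respect to
$\mu_N$. Jensen's inequality gives $|A_N|\E_\mu[g]\leq b|A_N|+o(|\La_N|)$.
\end{proof}

The proof remains valid if $g$ also depends on auxiliary variables which are sampled
from the configuration by the same local rule under $\mu$ and $\mu_N$.

\section{The Hamiltonian and Its Defects}\label{sec:3}

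In this section, we construct the Hamiltonian of Theorem \ref{thm:1}. In \S\ref{sec:3}
and \S\ref{sec:4}, the letters $C$ and $c$ denote positive constants depending only on
$d$. We choose first a large integer $m$, then $n=\lceil2L\rceil$ with $L=Cm$ as in
Lemma \ref{lem:reg} below, and finally a large constant $K$. We let
\[
 \ell=n+1,\qquad r=(d+2)\ell,\qquad W(t)=\cos^{2m}(\pi t)+e^{-m}.
\]
The Fourier coefficients of $W$ are nonnegative, and $\int_0^1W\geq1/(2m+1)$.

\subsection{Encoding the Spins}

Fix two states $0,1\in S$. In the cell $Q=\{0,\dots,\ell-1\}^d$, consider the disjoint
sets
\begin{gather*}
 F_1=\{x\in Q\mid x_1=0,\ x\neq0\},\qquad F_*=\{2\be_2+j\be_1\mid1\leq j\leq n\},\\
 F_0=\{j\be_1\mid0\leq j\leq n\}\cup\{\be_2+j\be_1\mid1\leq j\leq n\}.
\end{gather*}
We call $y+F_*$ the \emph{register} of $y\in\Z^d$. It is \emph{valid} if it carries
exactly one $1$, say at position $j$, and $0$ elsewhere. In this case we define the
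\emph{spin} $\theta_y=j/n\in T_n$, and $R_y$ acts by permuting the register cyclically.

For a \emph{phase} $a\in(\Z/\ell\Z)^d$, the \emph{$a$-cells} are the sets $y+Q$ with
$y\equiv a$. Let $\cX_a$ be the set of configurations such that, for every $y\equiv a$,
the states on $y+F_1$ are $1$, those on $y+F_0$ are $0$, and the register of $y$ is
valid. This set is a product over the $a$-cells. Let $\bar\eta^a\in\cX_a$ be the
configuration whose spins are zero and whose unconstrained sites carry $0$.

A site $x$ is \emph{$a$-correct} if the configuration in its \emph{window} $B(x,r)$
extends to an element of $\cX_a$. It is \emph{incorrect} if it is $a$-correct for no
$a$, and \emph{active} if it is $a$-correct for $a\equiv x$. Let $k_1=1$ and $k_i=d$
for $i\geq2$. A site is \emph{live} if it is of the form $x+j\ell\be_i$ with $x$ active
and $0\leq j\leq k_i$. Its register is then valid and lies in $B(x,r-\ell)$.

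\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item If $a\neq b$, then no configuration on a translate of $Q$ extends to both $\cX_a$
and $\cX_b$. In particular, correct sites at distance one have the same phase.
\item If $y$ is live, then $R_y$ changes neither the set of $b$-correct sites for any
$b$, nor any other live register.
\end{enumerate}
\end{lemma}

\begin{proof}
Every nonzero $z\in(\Z/\ell\Z)^d$ lies in $F_1-F_0$. Indeed,
$z=(z-z_1\be_1)-(-z_1\be_1)$ if $z\neq z_1\be_1$, and $z=\be_2-(\be_2-z_1\be_1)$
otherwise. Thus $a+F_1$ and $b+F_0$ meet modulo $\ell$, which gives (1).

For (2), let $a\equiv y$ and let $x$ be an active site which makes $y$ live. The
register stays valid, so the set of $a$-correct sites does not change. A window which
meets the register has a translate of $Q$ in common with the window of $x$. By (1), its
center is not $b$-correct for $b\neq a$, either before or after the change. In
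particular, the register meets no live register of another phase.
\end{proof}

Let $\sD_i$ be the $k_i$-th power of the operator $f\mapsto f(\cdot+\ell\be_i)-f$. Then
$\sD_i\theta(x)\in T_n$ is defined for every active $x$. Our Hamiltonian is
\begin{equation}\label{eq:H}
 H=K\sum_x\one\{x\text{ is incorrect}\}
 -\sum_{x\text{ active}}\sum_{i=1}^d\log W(\sD_i\theta(x)).
\end{equation}
The term indexed by $x$ depends only on the window of $x$. We fix $\lambda$ and $\mu$
as in Theorem \ref{thm:1}. By Lemma \ref{lem:rigid}, the conditional law of finitely
many live spins, given everything else, is proportional to the product of those factors
$W(\sD_i\theta(x))$ which involve them.

\begin{lemma}\label{lem:reg}
This product is $L$-regular in each spin, with $L=Cm$.
\end{lemma}

\begin{proof}
For real $t$, let $s=\max(|\cos\pi t|,e^{-1/2})$, so that $s\geq1/2$ and
$s^{2m}\leq W(t)$. For complex $z$, we have
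$|\cos\pi(t+z)|\leq s+e^{\pi|z|}-1\leq se^{2\pi|z|}$. Hence
$|W(t+z)|\leq2e^{4\pi m|z|}W(t)$. A spin occurs in at most $C$ factors, with integer
coefficients bounded by $2^d$. Thus the product $P$ has degree at most $Cm$ and
satisfies $|P(t+z)|\leq Ce^{Cm|z|}P(t)$. Cauchy's estimate on the circle $|z|=k/m$
gives $|P^{(k)}|\leq(Cm)^kP$.
\end{proof}

Therefore \eqref{eq:W1} and \eqref{eq:W2} hold under $\mu$ for bounded $f$ and finitely
supported $G$. Here we let $w_y=0$ and let $R_y$ be the identity if $y$ is not live.

\subsection{Sparseness of the Defects}

Let $t_0=2^{-d-1}$. An active site $x$ is \emph{rough} if some $\sD_i\theta(x)$ is at
distance at least $t_0$ from $0$ in $\R/\Z$. A site is \emph{bad} if it is incorrect or
rough.

\begin{proposition}\label{prop:peierls}
If $m$ is large, and $K$ is large depending on $d,m,|S|,\lambda_0$, then there is
$\eps\leq e^{-cm}$ such that for every finite $A\subset\Z^d$,
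\[
 \mu(\text{all sites of $A$ are bad})\leq\eps^{|A|}.
\]
\end{proposition}

We first work in a cube $\La$ which is a union of $0$-cells. Let $\mu_\La$ be the Gibbs
measure with boundary condition $\bar\eta^0$, and let $I$ be the finite set of
incorrect sites. By Lemma \ref{lem:rigid}, a site outside $\La$ is never $a$-correct
with $a\neq0$.

\begin{lemma}\label{lem:incorrect}
If $K$ is large, then $\mu_\La(A\subset I)\leq e^{-m|A|}$ for all $\La$ and $A$.
\end{lemma}

\begin{proof}
We denote by $C_*$ constants which depend only on $d,m,|S|,\lambda_0$. Let $r_1=10r$. A
\emph{contour} is a maximal subset $\gamma$ of $I$ connected by steps of length at most
$2r_1$. Its $r_1$-neighborhood $\bar\gamma$ is connected. For a connected component $U$
of $\Z^d\setminus\bar\gamma$, let $\partial U$ be the set of sites of $U$ adjacent to
$\bar\gamma$. This set is connected by steps of length one in the supremum norm
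\cite{Tim}. Sites within distance $r_1-1$ of $\partial U$ are at distance between $2$
and $2r_1$ from $\gamma$. They are therefore correct, with a common phase $a(U)$. Let
$U_a$ be the union of the components with $a(U)=a$. A monotone path between two
components meets the boundaries of both. Hence the sets $U_a$ are at distance at least
$r_1$ from each other.

We erase $\gamma$ as follows. Let $b$ be the phase of the unbounded component, choose
$t_a\in Q$ with $a+t_a\equiv b$, and let $\widehat U_a$ be the union of the $a$-cells
which meet $U_a$. Define $\eta'$ by $\eta'_{z+t_a}=\eta_z$ for $z\in\widehat U_a$, and
$\eta'=\bar\eta^b$ elsewhere. This is well defined, since no window meets two of the
sets $\widehat U_a+t_a$.

If $a(U)\neq0$, then the cube $\La$ contains the $(r_1-1)$-neighborhood of
$\partial U$, and hence that of its convex hull. This hull contains $U$ if $U$ is
bounded, and the complement of $U$ otherwise. It follows that $\eta'=\bar\eta^0$
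outside $\La$.

The shifts $t_a$ match the windows of $\eta$ contained in some $\widehat U_a$ with the
windows of $\eta'$ contained in some $\widehat U_a+t_a$. Matched windows have the same
energy. The windows of all sites of $I\setminus\gamma$ are matched, and those of the
sites of $\gamma$ are not. Each configuration has at most $C_*|\gamma|$ unmatched
windows. We claim that the center $x$ of an unmatched window of $\eta'$ is correct.
This is clear if the window meets no $\widehat U_a+t_a$. If it meets
$\widehat U_a+t_a$, then $x-t_a$ is within distance $r+\ell$ of $\partial U$ for some
$U\subset U_a$, so it is $a$-correct in $\eta$. It remains so when $\eta$ is replaced
by $\bar\eta^a$ on some $a$-cells. Hence $x$ is $b$-correct in $\eta'$.

Thus erasing $\gamma$ lowers the energy by at least $(K-C_*)|\gamma|$. There are at most
$C_*^s$ choices of a contour of size $s$ through a given site, together with its phases
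$a(U)$. For each choice, the map $\eta\mapsto\eta'$ is at most $C_*^s$-to-one. Now fix
$x\in A$. On the event $A\subset I$, erase the contour $\gamma$ containing $x$. The
shifts send $A\setminus\gamma$ to a set $A'$ of incorrect sites of $\eta'$, determined
by the above choices, with $|A|-|\gamma|\leq|A'|<|A|$. By induction on $|A|$,
\[
 \mu_\La(A\subset I)\leq\sum_{s\geq1}C_*^se^{-Ks}e^{-m(|A|-s)}\leq e^{-m|A|}
\]
if $K$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:peierls}]
Under $\mu_\La$, a live register which meets the complement of $\La$ has phase $0$ by
Lemma \ref{lem:rigid} (1). It therefore lies outside $\La$ and has spin zero. Condition
on everything except the live spins in $\La$. This fixes $I$ and the active sites. Let
$A$ be a set of active sites, with an index $i(x)$ chosen for each $x\in A$. We apply
Lemma \ref{lem:pos}, shifting only the factors indexed by $(x,i(x))$, and integrate
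over the shifts. This gives
\[
 \E\Bigl[\prod_{x\in A}W(\sD_{i(x)}\theta(x))^{-1}\Bigr]\leq(2m+1)^{|A|}.
\]
Hence the conditional probability that all sites of $A$ are rough is at most
$\eps_1^{|A|}$, where $\eps_1=d(2m+1)W(t_0)$. With Lemma \ref{lem:incorrect}, this
proves the assertion for $\mu_\La$, with $\eps=e^{-m}+\eps_1$.

Now let $A$ be any finite set. For $s>0$, let
$g=\log(1+s\one\{\text{all sites of $A$ are bad}\})$. If the translates $A+x$ for
$x\in A_N$ are disjoint, then expanding the product gives
$\E_{\mu_\La}[\exp\sum_{x\in A_N}\tau_xg]\leq(1+s\eps^{|A|})^{|A_N|}$. We apply Lemma
\ref{lem:transfer}, divide by $s$, and let $s\to0$.
\end{proof}

\section{The Emergent Conserved Quantity}\label{sec:4}

In this section, we construct $\psi$ and prove Theorem \ref{thm:1}.

\subsection{A Poincar\'e Lemma with Finite Support}

A \emph{$p$-cochain} is an alternating family $\alpha=(\alpha_{i_1\dots i_p})$ of real
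functions on $\Z^d$. We let
$(\sD\alpha)_{i_0\dots i_p}=\sum_q(-1)^q\sD_{i_q}\alpha_{i_0\dots\widehat{i_q}\dots i_p}$,
so that $\sD^2=0$. The next lemma is where we use $d\geq3$.

\begin{lemma}\label{lem:koszul}
Let $p\in\{1,2\}$, and let $\alpha$ be a $p$-cochain with $\sD\alpha=0$, supported in a
cube of side $s\geq\ell$. Then $\alpha=\sD\beta$, where $\beta$ is supported in the
$d\ell$-neighborhood of the cube and $\|\beta\|_\infty\leq(Cs)^C\|\alpha\|_\infty$. We
may take $\beta$ linear in $\alpha$, and covariant under translations of $\alpha$ and
the cube.
\end{lemma}

\begin{proof}
Translate the cube to $[d\ell,s']^d$. Let $\mathcal K_i^0$ and $\mathcal K_i^1$ be the
spaces of functions on $\Z$ supported in $[k_i\ell,s']$ and $[0,s']$ respectively. Then
$\alpha$ lies in the tensor product of the complexes
$\sD_i\colon\mathcal K_i^0\to\mathcal K_i^1$. By summing $k_i$ times from the right, we
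may write any $f\in\mathcal K_i^1$ uniquely as $f=\sD_ih_if+\pi_if$, with
$h_if\in\mathcal K_i^0$ and $\pi_if$ supported in $[0,k_i\ell)$. The operators $h_i$
and $\pi_i$ have norm at most $(Cs)^d$ for the supremum norm. Extend them by zero to
$\mathcal K_i^0$. Then $\sD_ih_i+h_i\sD_i=1-\pi_i$ in both degrees. With the usual sign
rule, the operator
\[
 h=\sum_i\pi_1\otimes\dots\otimes\pi_{i-1}\otimes h_i\otimes1\otimes\dots\otimes1
\]
satisfies $\sD h+h\sD=1-\pi_1\otimes\dots\otimes\pi_d$. The last term vanishes in
degrees less than $d$, so we may take $\beta=h\alpha$.
\end{proof}

\subsection{Construction of the Closed Form}

Let $v_i(x)$ be the representative of $\sD_i\theta(x)$ in $[-1/2,1/2)$ if $x$ is
active, and $0$ otherwise. Let $\alpha=\sD v$, so that $\|\alpha\|_\infty\leq2^d$.

We claim that $\alpha(x)=0$ if $B(x,d\ell)$ contains no bad site. Indeed, the sites of
this ball then have a common phase. So the sites at which $v$ is evaluated in
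$\alpha_{ij}(x)$ are either all inactive or all active. In the second case,
$\alpha_{ij}(x)$ is an integer, since $\sD_i$ and $\sD_j$ commute, and
$|\alpha_{ij}(x)|<2^{d+1}t_0=1$.

A \emph{cluster} is a maximal set of bad sites connected by steps of length at most
$4d\ell$. Let $Z_x$ be the cluster containing $x$, or the empty set if $x$ is not bad.
Since $\ell\leq Cm$, Proposition \ref{prop:peierls} gives for large $m$
\begin{equation}\label{eq:tail}
 \mu(|Z_x|\geq k)\leq(C\ell^d\eps)^k\leq2^{-k}.
\end{equation}
For a cluster $Z$, let $\alpha_Z$ be the restriction of $\alpha$ to the
$d\ell$-neighborhood of $Z$. Then $\alpha=\sum_Z\alpha_Z$. The cochains $\sD\alpha_Z$
have disjoint supports and sum to zero, so each of them vanishes. For finite $Z$, apply
Lemma \ref{lem:koszul} to the cube of radius $5d\ell|Z|$ centered at the
lexicographically first site of $Z$. We obtain $\beta_Z$ with $\sD\beta_Z=\alpha_Z$. It
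is bounded by $(C\ell|Z|)^C$ and supported within distance $C\ell|Z|$ of each site of
$Z$.

Let $\mathcal G$ be the shift-invariant set of configurations for which all clusters
are finite and $\sum_Z\beta_Z$ is a locally finite sum. By \eqref{eq:tail} and the
Borel--Cantelli lemma, $\mu(\mathcal G)=1$. On $\mathcal G$, we define
\[
 u=v-\sum_Z\beta_Z,\qquad\psi=-u_1(0)/\ell.
\]
Then $\sD u=0$ and $\tau_x\psi=-u_1(x)/\ell$. Moreover,
\[
 |\psi|\leq1+\sum_x(C\ell|Z_x|)^C\one\{|x|\leq C\ell|Z_x|\},
\]
so $\psi\in L^p(\mu)$ for all $p<\infty$ by \eqref{eq:tail}.

Let $B_1=B(0,r+\ell)$ and $B_2=B(0,r+(4d+1)\ell)$. Let $\mathcal N(\eta)$ be the total
size of the clusters which meet $B_2$. By \eqref{eq:tail}, its $L^p$-norm is at most
$C_p\ell^d$.

\begin{proposition}\label{prop:cocycle}
If $\eta\in\mathcal G$ and $\eta'$ differs from $\eta$ at finitely many sites, then
$\eta'\in\mathcal G$. The function $x\mapsto\tau_x\psi(\eta')-\tau_x\psi(\eta)$ has
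finite support and sum zero. Moreover,
\[
 \Omega(\eta,\eta')=\sum_xx_1\bigl(\tau_x\psi(\eta')-\tau_x\psi(\eta)\bigr)
\]
has the following properties.
\begin{enumerate}
\item If $\eta=\eta'$ outside $B(0,\ell)$, then
$|\Omega(\eta,\eta')|\leq(C\ell(1+\mathcal N(\eta)))^C$.
\item If $0$ is live and $B_2$ contains no bad site of $\eta$, then
$\Omega(\eta,R_0\eta)=1/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By translating and composing, we may assume that $\eta=\eta'$ outside $B(0,\ell)$. Then
$v$ and the set of bad sites change only in $B_1$. The clusters disjoint from $B_2$ are
the same for $\eta$ and $\eta'$, and have the same $\alpha_Z$ and $\beta_Z$. Also,
$\mathcal N(\eta')\leq\mathcal N(\eta)+|B_1|$. Hence $\eta'\in\mathcal G$, the cochain
$u(\eta')-u(\eta)$ has finite support, and (1) follows from the bounds on $\beta_Z$. By
Lemma \ref{lem:koszul} for $p=1$, we have $u_1(\eta')-u_1(\eta)=\sD_1\beta$ for a
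finitely supported function $\beta$. The sum of $\sD_1\beta$ is zero.

In the situation of (2), all sites of $B_2$ are $0$-correct. Since $t_0+2^d/n<1/2$, the
map $R_0$ adds exactly $n^{-1}\sD\delta_0$ to $v$, where $\delta_0$ is the indicator of
the origin. Hence $\alpha$ does not change. Any new cluster $Z$ lies in $B_1$ and has
$\alpha_Z=0$, so $\beta_Z=0$. Therefore
$\Omega(\eta,R_0\eta)=-(\ell n)^{-1}\sum_xx_1\sD_1\delta_0(x)=1/n$.
\end{proof}

Let $\omega_e(\eta)=\Omega(\eta,\eta^e)$, so that
$\omega=\partial(\sum_xx_1\tau_x\psi)$. This form is closed because $\Omega$ is
additive along paths. It is shift-invariant because the changes of $\tau_x\psi$ sum to
zero, and it is square integrable by (1). Thus $\omega\in\cC_\mu$.

\subsection{Pairing with the Rotation Flow}

Suppose that $0$ is live. Then $R_0$ permutes the states in the register, which is a
finite connected graph. Since $\phi$ is irreducibly quantified, we may fix for each
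value of $\theta_0$ a path of transitions inside the register from $\eta$ to $R_0\eta$.
For $\omega'\in\cC_\mu$, we define
\[
 \cI(\omega')=\E_\mu\Bigl[w_0(\eta)\int_\eta^{R_0\eta}\omega'\Bigr],
\]
where the integral is the sum along this path. A change of the configuration in a fixed
finite set changes $\mu$ by a bounded density. Hence $\cI$ is a continuous linear
functional on $\cC_\mu$.

\begin{proposition}\label{prop:vanish}
The functional $\cI$ vanishes on $\cV_\mu$.
\end{proposition}

\begin{proof}
Let $f$ be local. Let $G$ be finitely supported, with $G_y=1$ whenever $f$ depends on
the register of $y$. By shift invariance and \eqref{eq:W1},
\[
 \cI(\partial\Gamma_f)=\sum_y\E_\mu[w_y(f\circ R_y-f)]=n^{-1}\E_\mu[f\,\partial_GH].
\]
By \eqref{eq:W2} and \eqref{eq:H},
\[
 \E_\mu[(\partial_GH)^2]\leq\|(\log W)''\|_\infty\sum_{x,i}(\sD_iG(x))^2.
\]
Take $G_x=g(x_1/T^d,x_2/T,\dots,x_d/T)$, where $g\in C_c^\infty(\R^d)$ equals $1$ near
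the origin. As $T\to\infty$, each $\sD_iG$ is $O(T^{-d})$ and is supported on
$O(T^{2d-1})$ sites. The last sum is therefore $O(1/T)$, so
$\cI(\partial\Gamma_f)=0$.

Next, let $F=\sum_{j,x}x_j\xi^{(j)}(\eta_x)$. Let $f$ be the part of this sum over the
register of $0$, multiplied by $\one\{0\text{ is live}\}$. By Lemma \ref{lem:rigid}
(2), the map $R_0$ changes $F$ and $\Gamma_f$ by the same amount. Hence
$\cI(\partial F)=\cI(\partial\Gamma_f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
It remains to show that $\cI(\omega)>0$. If all sites of $Q$ are correct, then exactly
one of them is active. By shift invariance, $0$ is therefore live with probability at
least $\ell^{-d}(1-\ell^d\eps)$. The probability that $B_2$ contains a bad site is at
most $C\ell^d\eps$. We have $1/2\leq w_0\leq3/2$ if $0$ is live. Proposition
\ref{prop:cocycle} and the Cauchy--Schwarz inequality give
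\[
 \cI(\omega)\geq\frac1{2n}\bigl(\ell^{-d}-C\ell^d\eps\bigr)-C\ell^C\eps^{1/2}.
\]
Since $n<\ell\leq Cm$ and $\eps\leq e^{-cm}$, this is positive for large $m$.
\end{proof}

\begin{remark}\label{rem:robust}
The proof of Proposition \ref{prop:vanish} is unchanged if $f$ is multiplied by a
bounded tail measurable function. Thus the decomposition cannot be repaired by letting
$f$ depend on the extremal component of $\mu$.

For $S=\{0,1\}$, all but a fraction $O(1/\ell)$ of the sites $x$ are such that $B(x,r)$
consists of correct sites and $x$ is unconstrained in their phase. Flipping such a site
does not change $H$. Hence the density of $\mu$ is
$(1+e^{\lambda(1)-\lambda(0)})^{-1}+O(1/\ell)$. By convexity of the pressure, for large
$\lambda_0$ and $m$, the measures of Theorem \ref{thm:1} realize every density in any
prescribed compact subinterval of $(0,1)$.
\end{remark}

\section{Failure of the Diffusive Scaling Limits}\label{sec:5}

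In this section, we prove Theorems \ref{thm:2} and \ref{thm:3}. We use \S\ref{sec:2},
but not the notation of \S\ref{sec:3} and \S\ref{sec:4}. We fix a small
$\eps\in(0,1/16)$, depending only on $d$ and $C_0$. The other parameters are chosen in
the order $\beta,M,\delta,\kappa,n,\eps'$. Constants $C$ again depend only on $d$. Sums
and products over edges count each undirected edge once, and for a function $h$ on the
lattice, we let $\|\nabla h\|^2=\sum_{\{x,y\}}|h_x-h_y|^2$.

\subsection{The Internal States}

Let $\sigma_x=(\cos2\pi\theta_x,\sin2\pi\theta_x)$ and $W(t)=\beta(2+\cos2\pi t)$, with
$\beta\geq1$. We start from a truncated expansion of the rotator model. Its variables
are $\theta_x\in T_n$ on the sites and $k_e\in\N=\{0,1,\dots\}$ on the edges, and its
weight is
\begin{equation}\label{eq:trunc}
 \prod_{e=\{x,y\}}\frac{W(\theta_x-\theta_y)^{k_e}}{k_e!}\prod_x\one\{j_x\leq M\},
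 \qquad j_x=\sum_{e\ni x}k_e.
\end{equation}
We remove the hard constraint as follows. Let $\cP=\{p\in\N^{2d}\mid\sum_ep_e\leq M\}$,
where the coordinates are indexed by the edges at a site. For $k,p\in\N$, let
$b(k,p)=1$ if $k=p$, let $b(k,p)=\delta$ if $k=0<p$, and let $b(k,p)=0$ otherwise. For
small $\delta>0$, there is $u\colon\cP\to(0,\infty)$ such that
\begin{equation}\label{eq:u}
 \sum_{p\in\cP}u(p)\prod_eb(k_e,p_e)=\one\{k\in\cP\}\qquad(k\in\N^{2d}).
\end{equation}
Indeed, both sides vanish for $k\notin\cP$, and the matrix of the remaining equations
tends to the identity as $\delta\to0$.

Let $A=T_n\times\cP$. We define a nearest neighbor Hamiltonian $H$ on $A^{\Z^d}$ by the
site weights $u(p_x)$ and the edge weights
\[
 \Phi_e(\theta_x-\theta_y)=\sum_kb(k,p_{x,e})\,b(k,p_{y,e})
 \frac{W(\theta_x-\theta_y)^k}{k!}\geq\delta^2.
\]
Given the internal states, we sample the $k_e$ independently, with probabilities
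proportional to the terms of $\Phi_e$. By \eqref{eq:u}, summing the joint weight over
the $p_x$ gives back \eqref{eq:trunc}.

The functions $\Phi_e$ belong to a finite family of positive trigonometric polynomials
with nonnegative Fourier coefficients. This family does not depend on $n$. By
Bernstein's inequality, there are $L,L'\geq1$ independent of $n$ such that the
conditional weight of each $\theta_x$ is $L$-regular and $|(\log\Phi_e)''|\leq L'$. For
$n\geq2L$, equation \eqref{eq:W2} gives for every Gibbs measure
\begin{equation}\label{eq:ward}
 \E[(\partial_GH)^2]\leq L'\|\nabla G\|^2.
\end{equation}
On a torus, condition on the $p_x$ and apply Lemma \ref{lem:pos} with the shifts
$-s(G_x-G_y)$. With Taylor's formula, this gives
\begin{equation}\label{eq:subg}
 \E[e^{s\partial_GH}]\leq\exp(L's^2\|\nabla G\|^2/2)\qquad(s\in\R).
\end{equation}

Our order parameter is the local function $O_x=\pi_x\sigma_x$, where $\pi_x$ is the
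conditional probability of $\{j_x<M\}$ given the internal states. The variable $k_e$
vanishes unless $p_{x,e}=p_{y,e}=p>0$. In that case it equals $0$ with probability
$\delta^2/(\delta^2+W^p/p!)$, and $p$ otherwise. Since $W\geq1$, once $\beta$ and $M$
are fixed we may choose $\delta$ so small that
\begin{equation}\label{eq:pi}
 |\partial_y\pi_x|\leq\eps\quad\text{for all }x,y.
\end{equation}

\subsection{Long Range Order and the Infrared Bound}

\begin{proposition}\label{prop:IR}
We may choose $\beta$ and $M$, independently of $\delta$ and $n$, so that every
shift-ergodic Gibbs measure $\nu$ satisfies $|\E_\nu[O_0]|\geq1-\eps$ and
\begin{equation}\label{eq:IR}
 \Var_\nu\Bigl(\sum_x(g_{x+\be_1}-g_x)\,O_x\cdot\bn\Bigr)\leq5\sum_xg_x^2
\end{equation}
for every unit vector $\bn\in\R^2$ and every finitely supported $g$.
\end{proposition}

\begin{proof}
We extend $\nu$ by the variables $k_e$. The extension is again ergodic. Let
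$\widetilde O_x=\sigma_x\one\{j_x<M\}$ and $\vartheta=\nu(j_0\geq M-1)$. For
$e=\{x,y\}$, condition on all variables except $k_e,p_x,p_y$. By \eqref{eq:u}, the law
of $k_e$ is then a Poisson law of parameter at most $3\beta$, truncated from above.
Hence $\vartheta\leq6d\beta/(M-1)$.

Let $\exp_k(t)=\sum_{i\leq k}t^i/i!$. Uniformly in $k\in\N$ and $|t|\leq1/2$,
\[
 \log\exp_k(t)=t\,\one\{k\geq1\}-\tfrac12t^2\,\one\{k=1\}+O(|t|^3).
\]
For a finitely supported $h\colon\Z^d\to\R$ with lattice Laplacian $\Delta h$, let
\[
 X=\sum_x(\Delta h)_x\,\widetilde O_x\cdot\bn,\qquad
 X'=\sum_x(\Delta h)_x^2\,\one\{j_x\geq M-1\}.
\]
On a large even torus, apply Lemma \ref{lem:GD} of Appendix \ref{sec:A} to a sum of
translates of $\pm th\bn$ by a sufficiently sparse grid $A_N$. Averaging over
independent signs, we obtain for small $t$
\[
 \E\Bigl[\prod_{x\in A_N}\tau_x\bigl(\cosh(t\sqrt\beta X)\,e^{-\beta t^2X'/2}\bigr)\Bigr]
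 \leq\exp\bigl(|A_N|(\tfrac12t^2\|\nabla h\|^2+O(|t|^3))\bigr),
\]
where the error term is uniform in $N$. We apply Lemma \ref{lem:transfer} and let
$t\to0$. This gives
\[
 \E_\nu[X^2]\leq\beta^{-1}\|\nabla h\|^2+\vartheta\sum_x(\Delta h)_x^2.
\]
Let $\mathsf e(\xi)=\sum_i|e^{\sqrt{-1}\,\xi_i}-1|^2$, and let $d\xi$ be the normalized
Lebesgue measure on $(\R/2\pi\Z)^d$. Since $h$ is arbitrary, the spectral measure of
the centered field $\widetilde O_x\cdot\bn$ is at most
$((\beta\mathsf e(\xi))^{-1}+\vartheta)\,d\xi$ away from $\xi=0$. By ergodicity, it has
no atom at $0$. This gives \eqref{eq:IR} for $\widetilde O$, and hence for its
conditional expectation $O$.

Since $d\geq3$, we also have $\Var(\widetilde O_0\cdot\bn)\leq C/\beta+\vartheta$. As
$\E|\widetilde O_0|^2\geq1-\vartheta$, it follows that
$|\E_\nu[O_0]|^2\geq1-3\vartheta-C/\beta$. We choose $\beta$ and then $M$ large.
\end{proof}

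\subsection{The Dynamics}

Choose $\kappa\geq1/\eps$, and then $n$ such that
\begin{equation}\label{eq:n}
 n\geq L/\eps,\qquad n^2\geq40\kappa L'.
\end{equation}
We write $\zeta=(\theta,p,\eta)$ for a configuration. Let $J_x$ move one particle from
$x$ to $x+\be_1$, and let
\[
 q_x=\eta_x(\kappa-\eta_{x+\be_1})/\kappa^2,\qquad
 q_x^*=\eta_{x+\be_1}(\kappa-\eta_x)/\kappa^2.
\]
With expectations under $\mu=\mu_{\nu,\rho}$, we define
\begin{multline*}
 \cD_x(f)=\E[q_x(f\circ R_xJ_x-f)^2]+\eps\,\E[(f\circ R_x-f)^2]\\
 +\eps'\,\E\Bigl[\sum_{i=1}^d\sum_{\zeta'}(f(\zeta')-f(\zeta))^2\Bigr],
\end{multline*}
where the inner sum runs over the transitions $\zeta\to\zeta'$ on the edge
$\{x,x+\be_i\}$. The form $\cD=\sum_x\cD_x$ may be written as
$\E[\sum_{\zeta'}c(\zeta,\zeta')(f(\zeta')-f(\zeta))^2]$. It is the Dirichlet form of
the rates
\[
 c(\zeta,\zeta')+c(\zeta',\zeta)\,\mu(d\zeta')/\mu(d\zeta).
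\]
These rates are local, strictly positive and reversible, and they do not depend on
$\nu$ or $\rho$. The generator $\cL$ is self-adjoint on $L^2(\mu)$, with the local
functions as a core \cite[Chapters I and IV]{Lig}.

Given a shift-ergodic $\nu$, let $\bm$ be the unit vector in the direction of
$\E_\nu[O_0]$, and let $\bn$ be its counterclockwise rotation by a right angle. The
local function
\[
 f_\nu=-\frac n{2\pi}\,O_0\cdot\bn
\]
has mean zero.

\begin{lemma}\label{lem:corr}
If $\eps'>0$ is small enough, then $\cD_0(\sum_xx_1\eta_x+\Gamma_{f_\nu})\leq C\eps$
for all shift-ergodic $\nu$ and all $\rho$. In particular,
$\overline D\leq C\eps/\kappa$.
\end{lemma}

\begin{proof}
By \eqref{eq:pi} and $1/n\leq\eps$, the map $R_0$ changes $\Gamma_{f_\nu}$ by
$-O_0\cdot\bm$, up to an error of at most $C\eps$. The map $J_0$ increases
$\sum_xx_1\eta_x$ by $1$. Since $|O_0|\leq1$, we have
\[
 \E[(1-O_0\cdot\bm)^2]\leq2\,\E[1-O_0\cdot\bm]\leq2\eps.
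\]
Thus the first two terms of $\cD_0$ are at most $C\eps$. The third is at most $\eps'$
times a constant independent of $\nu$ and $\rho$.
\end{proof}

The opposite bounds come from a flow which turns the spins and moves the particles
together. Let $a=\rho(1-\rho)=\E[q_x]=\E[q_x^*]$.

\begin{lemma}\label{lem:pump}
On $\Z^d$ or on a torus, every local function $f$ satisfies
\begin{multline*}
 \E\Bigl[f\Bigl(\frac{\eta_{x+\be_1}-\eta_x}\kappa+\frac an\partial_xH\Bigr)\Bigr]\\
 =\E[q_x(f\circ R_xJ_x-f)]+\E[(aw_x-q_x^*)(f\circ R_x-f)].
\end{multline*}
\end{lemma}

\begin{proof}
For the binomial measure, we have $\E[q_x\,f\circ R_xJ_x]=\E[q_x^*\,f\circ R_x]$. Hence
the right hand side equals $\E[(q_x^*-q_x)f]+a\,\E[w_x(f\circ R_x-f)]$. We conclude by
$q_x^*-q_x=(\eta_{x+\be_1}-\eta_x)/\kappa$ and \eqref{eq:W1}.
\end{proof}

\subsection{Equilibrium Fluctuations}

\begin{proof}[Proof of Theorem \ref{thm:2}]
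Suppose that \eqref{eq:OU} holds along some sequence. Fix $\varphi\in C_c^\infty(\R^d)$
with $\int\varphi^2=2$, and let
\[
 G(u)=s^{-d/2}\varphi(u/s)\sin u_1,\qquad g=\partial G/\partial u_1,\qquad Y=Y_N(0,g).
\]
All limits below are taken first as $N\to\infty$ along the sequence, and then as
$s\to\infty$. The $L^2(\R^d)$-norms of $G$, $\nabla G$, $g$ and
$\partial g/\partial u_1$ tend to $1$. Those of $\partial g/\partial u_i$ for $i\geq2$
tend to $0$, and the Fourier transform of $g$ concentrates at $\pm\be_1$. For $z>0$,
let $\|F\|_z^2=\E[F\,(z-N^2\cL)^{-1}F]$. Taking the Laplace transform of \eqref{eq:OU},
we obtain
\begin{equation}\label{eq:res}
 \lim\|Y\|_z^2=\frac\chi{z+D_{11}}.
\end{equation}

We first bound $D_{11}$ from below. Let
\[
 Z=\kappa N^{1-d/2}\sum_xG(x/N)
 \Bigl(\frac{\eta_{x+\be_1}-\eta_x}\kappa+\frac an\partial_xH\Bigr).
\]
Summation by parts, \eqref{eq:ward} and \eqref{eq:n} give
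\[
 \limsup\E[(Y+Z)^2]\leq(\kappa a/n)^2L'\leq\chi/16.
\]
The variables $w_x$ and $q_x^*$ are independent. Moreover, $|w_x-1|\leq\eps$ and
$\Var(q_x^*)\leq1/(2\kappa)\leq\eps/2$. Hence
$\E[q_x]+\eps^{-1}\E[(aw_x-q_x^*)^2]\leq1$. By Lemma \ref{lem:pump} and the
Cauchy--Schwarz inequality, every local $f$ satisfies
\[
 \E[fZ]^2\leq\kappa^2\Bigl(N^{-d}\sum_xG(x/N)^2\Bigr)N^2\cD(f).
\]
Thus $\limsup\|Z\|_z\leq\kappa$, and so
$\limsup\|Y\|_z\leq\kappa+(\chi/(16z))^{1/2}$. We take $z=\chi/(16\kappa^2)$. Then
\eqref{eq:res} gives $z+D_{11}\geq\chi/(4\kappa^2)$, that is,
\begin{equation}\label{eq:lower}
 \chi D_{11}\geq3a^2/16\geq(3/16)^3.
\end{equation}

We next bound $D_{11}$ from above. Let
\[
 F=Y+N^{-d/2}\sum_x\bigl(g((x+\be_1)/N)-g(x/N)\bigr)\,\tau_xf_\nu.
\]
The second term is centered and independent of $Y$. Hence $\lim\E[FY]=\chi$, and
\eqref{eq:IR} gives $\limsup\E[F^2]\leq\chi+n^2$. Since transitions conserve the number
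of particles, Taylor's formula shows that as $N\to\infty$,
\[
 N^2\cD(F)\longrightarrow\int_{\R^d}\cD_0\Bigl(\sum_x(\nabla g(u)\cdot x)\eta_x
 +\frac{\partial g}{\partial u_1}(u)\,\Gamma_{f_\nu}\Bigr)du.
\]
By Lemma \ref{lem:corr}, we have $\limsup N^2\cD(F)\leq C\eps$. Now
$\E[FY]^2\leq(z\E[F^2]+N^2\cD(F))\|Y\|_z^2$ and \eqref{eq:res} give
\[
 \chi(z+D_{11})\leq z(\chi+n^2)+C\eps.
\]
Letting $z\to0$, we obtain $\chi D_{11}\leq C\eps$. For small $\eps$, this contradicts
\eqref{eq:lower}.
\end{proof}

\subsection{The Hydrodynamic Equation}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $\rho_0(u)=1/2+\sqrt\eps\cos2\pi u_1$. Expectations $\E$ now refer to the
equilibrium measure on the torus with $\rho=1/2$, so that $a=1/4$. Let $f_t$ be the
density of the process at time $N^2t$, and let $\Ent f=\E[f\log f]$. The relative
entropy of $\mathrm{Bin}(\kappa,\rho)$ with respect to $\mathrm{Bin}(\kappa,1/2)$ is at
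most $4\kappa(\rho-1/2)^2$. The standard entropy production inequality therefore gives
\begin{equation}\label{eq:ent}
 \Ent f_t+4N^2\int_0^t\cD(\sqrt{f_s})\,ds\leq\Ent f_0\leq4\kappa\eps N^d.
\end{equation}
We use this to estimate the first Fourier coefficient
\[
 \hat\rho_N(t)=N^{-d}\sum_x\cos(2\pi x_1/N)\,\E[f_t\,\eta_x/\kappa].
\]

Write $f=f_t$ and $y_x=\eta_x/\kappa-1/2$. By Hoeffding's lemma,
$\E[e^{\kappa y_x^2}]\leq\sqrt2$. The entropy inequality and \eqref{eq:ent} then give
$\sum_x\E[fy_x^2]\leq5\eps N^d$. We also have
$|w_x/4-q_x^*|\leq\eps+|y_x|+|y_{x+\be_1}|$, and $R_x$ changes the equilibrium weights
by a factor of at most $e^{L/n}\leq2$. Therefore
\[
 \sum_x\Bigl(\E[q_x(f\circ R_xJ_x+f)]
 +\eps^{-1}\E[(w_x/4-q_x^*)^2(f\circ R_x+f)]\Bigr)\leq CN^d.
\]
Multiply the identity of Lemma \ref{lem:pump} by $G_x=\sin(2\pi x_1/N)$ and sum over
$x$. On the right hand side, write each difference of $f$ as the product of the
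difference and the sum of the square roots. The Cauchy--Schwarz inequality gives
\[
 \Bigl|\E\Bigl[f\Bigl(\sum_xG_x\frac{\eta_{x+\be_1}-\eta_x}\kappa
 +\frac{\partial_GH}{4n}\Bigr)\Bigr]\Bigr|\leq CN^{d/2}\cD(\sqrt f)^{1/2}.
\]
The first term on the left contributes $-2\pi N^{d-1}\hat\rho_N(t)+O(N^{d-2})$. For the
second, note that $\|\nabla G\|^2\leq4\pi^2N^{d-2}$. The entropy inequality,
\eqref{eq:subg}, \eqref{eq:ent} and \eqref{eq:n} give
\[
 \frac{|\E[f\,\partial_GH]|}{4n}\leq\frac{(2L'\|\nabla G\|^2\Ent f)^{1/2}}{4n}
 \leq2\pi N^{d-1}\frac{\sqrt\eps}8.
\]
Consequently,
\[
 |\hat\rho_N(t)|\leq\sqrt\eps/8+C\bigl(N^{2-d}\cD(\sqrt{f_t})\bigr)^{1/2}+C/N.
\]
By \eqref{eq:ent}, the average of the middle term over $[0,T]$ is at most
$C(\kappa\eps/T)^{1/2}$. Hence for $T=C_1\kappa$, with $C_1$ depending only on $d$,
\begin{equation}\label{eq:fast}
 \limsup_{N\to\infty}\frac1T\int_0^T\hat\rho_N(t)\,dt\leq\frac{\sqrt\eps}4.
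\end{equation}

On the other hand, let $\rho$ be a weak solution as in the theorem. This means that
$\partial_t\rho=\sum_{i,j}\partial_{u_i}\partial_{u_j}\Psi_{ij}(\rho)$ in the sense of
distributions, with initial value $\rho_0$, where
$\Psi_{ij}(\rho)=\int_{1/2}^\rho D_{ij}$. We have
$|\Psi_{11}(\rho)|\leq C_0\overline D/4$. Testing against $\cos2\pi u_1$ and using
Lemma \ref{lem:corr}, we find for almost every $t\leq T$
\[
 \int\rho(t,u)\cos2\pi u_1\,du\geq\frac{\sqrt\eps}2-\pi^2C_0\overline D\,T
 \geq\frac{\sqrt\eps}2-CC_0\eps\geq\frac{\sqrt\eps}3,
\]
provided that $\eps$ is small. The empirical density is bounded, so its convergence in
law as a space-time measure would imply the convergence of the expectations in
\eqref{eq:fast}. This is a contradiction.
\end{proof}

\appendix
\section{Gaussian Domination}\label{sec:A}

In this appendix, we prove the inequality used in Proposition \ref{prop:IR}. The
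argument is that of \cite{FSS}, applied to nilpotent spins as in \cite{SS}.

\begin{lemma}\label{lem:GD}
Consider the measure \eqref{eq:trunc} on a torus of even side at least $4$. For any
$\R^2$-valued function $h$ on the torus,
\[
 \E\Bigl[\prod_x\exp_{M-j_x}\bigl(-\sqrt\beta\,(\Delta h)_x\cdot\sigma_x\bigr)\Bigr]
 \leq e^{\|\nabla h\|^2/2}.
\]
\end{lemma}

\begin{proof}
Introduce commuting variables $r_x$ with $r_x^{M+1}=0$, and let
$\varphi_x=\sqrt\beta\,r_x(\sqrt2,\sigma_x)$, a vector with three components. Then
$\varphi_x\cdot\varphi_y=r_xr_yW(\theta_x-\theta_y)$. For a polynomial in the $r_x$
whose coefficients depend on $\theta$, let $\operatorname{Tr}$ denote the sum of all
its coefficients, summed over $\theta$. This is a real linear functional which
factorizes over the sites. Regard $h_x$ as a vector in $\{0\}\times\R^2$, write
$v^2=v\cdot v$, and let
\[
 Z(h)=\operatorname{Tr}\exp\Bigl(d\sum_x\varphi_x^2
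 -\frac12\sum_{\{x,y\}}(\varphi_x-h_x-\varphi_y+h_y)^2\Bigr).
\]
The exponent equals
\[
 \sum_{\{x,y\}}\varphi_x\cdot\varphi_y-\sum_x(\Delta h)_x\cdot\varphi_x
 -\|\nabla h\|^2/2.
\]
Expanding the exponential, we see that the left hand side of the lemma is
$e^{\|\nabla h\|^2/2}Z(h)/Z(0)$. Thus we must show that $Z(h)\leq Z(0)$.

Cut the torus into two halves by a reflection through midpoints of edges. On each edge
crossing the cut, use the identity
\[
 e^{-(v-v')^2/2}=\int_{\R^3}e^{\sqrt{-1}\,\xi\cdot v}\,e^{-\sqrt{-1}\,\xi\cdot v'}
 \,\gamma(d\xi),
\]
where $\gamma$ is the standard Gaussian measure. It holds for arguments with nilpotent
parts by differentiation. Since $\operatorname{Tr}$ is real and factorizes, we obtain
$Z(h)=\int F_+\overline{F_-}$, where the complex functions $F_\pm$ depend on $h$ only
in the respective halves. Let $h^\pm$ be the symmetric extensions of $h$ from the two
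halves. Then $Z(h^\pm)=\int|F_\pm|^2$, so $Z(h)^2\leq Z(h^+)Z(h^-)$.

The function $Z$ is $e^{-\|\nabla h\|^2/2}$ times a polynomial in $\nabla h$, so it
attains a positive maximum. Choose a maximizer with the fewest edges on which
$h_x\neq h_y$. If there is such an edge, cut through it. Then both $h^+$ and $h^-$ are
maximizers, and one of them has fewer such edges, which is impossible. Hence the
maximizer is constant, and the maximum is $Z(0)$.
\end{proof}

\end{document}
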